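# A Short Proof of the Pass Complexity of Approximate Matchings in Dynamic Graph Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

Assadi, Behnezhad, Konrad, Naidu and Sundaresan proved that $\Theta(\log\log n)$ passes are necessary and sufficient for a semi-streaming algorithm to find an $O(1)$-approximate maximum matching in a dynamic graph stream. We give short proofs of both directions.

- **Upper bound.** We grow a matching alongside the randomized greedy independent set and analyze it by comparing three expectations. The proof needs no fractional matchings, concentration bounds, or exact removal times of vertices.
- **Lower bound.** We follow a single protocol through its rounds and apply one swapping lemma per round. This replaces the direct-sum, message-compression and message-guessing steps of the original proof, and gives the same exponent in the space–pass tradeoff.

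## 1 Introduction

A **dynamic graph stream** describes a simple $n$-vertex graph $G$ by a sequence of updates. Each update inserts an absent edge or deletes a present one. A **semi-streaming** algorithm reads the sequence in a few passes with $O(n\cdot\mathrm{polylog}\,n)$ bits of memory. We ask how many passes it needs to find a matching within a constant factor of the maximum. The relevant history is as follows.

- Ahn, Guha and McGregor [AGM12], building on [LMSV11], showed that $O(\log n)$ passes suffice.
- A single pass requires $\Omega(n^2)$ bits [DK20], improving on [AKLY16].
- Assadi, Behnezhad, Konrad, Naidu and Sundaresan [ABK+25] showed that the answer is $\Theta(\log\log n)$. Their algorithm extracts a fractional matching from the randomized greedy maximal independent set (MIS), trims it using a variance bound, recovers the exact step at which each vertex is removed, and rounds. Their lower bound combines a direct sum for internal information, the compression theorem of [JPY16], and round elimination.
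- McGregor [McG26] simplified the reduction from matching to greedy MIS by sampling one random incident edge of each vertex just before it is removed. The streaming implementation relies on computing the full sequence of pivots and removed sets.

We know of no earlier simplification of the lower bound.

### 1.1 Our Contributions

We reprove both results of [ABK+25].

> **Result 1.** An $O(1)$-approximate matching can be found with high probability in $O(\log\log n)$ passes and semi-streaming space. The same holds for $(1+\varepsilon)$-approximate weighted matching, for every fixed $\varepsilon>0$.

> **Result 2.** Every semi-streaming algorithm that finds an $O(1)$-approximate matching with constant probability needs $\Omega(\log\log n)$ passes, even on bipartite graphs.

The constant-factor algorithm is proved from scratch. Its extension to $(1+\varepsilon)$ and to weights uses the same published reductions as [ABK+25]. The lower bound uses only Pinsker's inequality and basic properties of mutual information.

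### 1.2 Our Techniques

**Upper bound.** Three ingredients are borrowed. The connection between greedy MIS and vertex cover is due to Veldt [Vel24]. Simulating greedy MIS in batches is due to Ahn et al. [ACG+15]. Charging the edges a vertex receives to its probability of removal is the central observation of the algorithm in [ABK+25].

What is new is the choice of edges. At each step we test one random *perfect matching* of the vertex set against the current graph. The tested edges never conflict with each other, so linearity of expectation suffices for the analysis. Moreover, the streaming algorithm only has to store a superset of these edges, so it can work from outdated copies of the graph.

**Lower bound.** Our hard distribution is a streamlined form of the Augmented Hidden Matrices distribution of [ABK+25], which builds on [DK20, AKNS24, AKZ24]. The symmetry between a special cell and the cells of an unused corner also comes from [ABK+25]. Tracking statistical closeness round by round is a familiar approach; see [NW93, ANRW15].

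What is new is the invariant that we track and the swap that preserves it. With these, we never have to reduce the communication of the protocol or remove one of its messages.

## 2 Technical Overview

### 2.1 Overview of Upper Bound

Repeatedly pick a random pivot and move its remaining neighbors into a set $C$. If $m$ edges remain, a step adds $2m/n$ vertices to $C$ in expectation. In the same step, test a random perfect matching that contains each pair with probability $1/n$, and add its usable edges to a matching $M$.

Each of the $m$ edges is of one of two kinds. If both endpoints are unmatched, it joins $M$ with probability $1/n$. Otherwise, it sends a matched endpoint into $C$ with probability $1/n$. The second event can happen only $2|M|$ times in total. Hence $\mathbb E|C|\le 6\,\mathbb E|M|$, while $C$ covers most of a maximum matching.

### 2.2 Overview of Lower Bound

The hard instance is a grid of smaller instances. The first player holds one side of every sub-instance, but does not know which of them are special. The invariant is:

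> *A random instance of the current level is almost independent of the transcript, even given all the other instances of that level.*

By the invariant, the first player's next message is almost unaffected if a special cell is swapped with an unused one. There are many more unused cells than bits of communication, so a random unused cell is almost independent of the transcript. The same then holds for a random special cell. This is the invariant one level down, with the roles of the players exchanged.

## 3 Preliminaries

**Notation.** Logarithms are in base 2, and $\mu(G)$ is the maximum matching size of $G$. A $\beta$-approximate matching is a matching of $G$ with at least $\mu(G)/\beta$ edges. "With high probability" means with probability $1-1/\mathrm{poly}(n)$.

### 3.1 Sketching and Streaming Toolkit

**Proposition 3.1** (sparse recovery; cf. [MTZ03]). *Let $\Phi$ be a set of vertex pairs whose membership can be tested from memory, and let $Q\ge1$. A deterministic one-pass algorithm with $O(Q\log n)$ additional bits outputs $E(G)\cap\Phi$ if this set has at most $Q$ elements, and reports overflow otherwise.*

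*Proof.* Label the pairs by distinct elements of a prime field of size between $n^2$ and $2n^2$. Maintain the number $j$ of present edges in $\Phi$ and the first $Q$ power sums of their labels. If $j\le Q$, Newton's identities give the polynomial whose roots are exactly these labels. ∎

**Proposition 3.2** (boosting; [McG05] and [GKMS19, Theorem 1.2]; see also [ABB+19]). *Suppose an $O(1)$-approximate unweighted matching can be found with high probability in dynamic streams using $p(n)$ passes and semi-streaming space. Then, for every fixed $\varepsilon>0$, so can a $(1+\varepsilon)$-approximate maximum weight matching in general graphs with polynomially bounded integer weights, using $O_\varepsilon(p(O_\varepsilon(n)))$ passes and $O_\varepsilon(n\cdot\mathrm{polylog}\,n)$ space.*

These reductions call the given algorithm on auxiliary graphs defined edge by edge from stored data, so deletions are forwarded in the same way as insertions. We use the proposition only for the last sentence of Theorem 1.

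### 3.2 Information Theory

Two random variables are **$\delta$-close** if their laws have total variation distance at most $\delta$. Applying the same randomized map to both preserves $\delta$-closeness.

**Definition 3.3.** $X$ is **$\delta$-hidden** from $Z$ if $(X,Z)$ is $\delta$-close to some pair $(X,\widetilde Z)$ in which $\widetilde Z$ is independent of $X$.

In that case $X$ is also $\delta$-hidden from every function of $Z$. We use two standard facts [CT06].

**Fact 3.4.** *If $X_1,\dots,X_m$ are independent given $W$, and $T$ is an $s$-bit string, then $\sum_j I(X_j;T\mid W)\le s$.*

**Fact 3.5** (Pinsker). *$X$ is $\sqrt{I(X;Z)}$-hidden from $Z$.*

## 4 The Upper Bound

**Theorem 1.** *There is a randomized algorithm that finds an $8$-approximate matching in a dynamic stream with high probability, using $2\log\log n+O(1)$ passes and $O(n\log^3 n)$ bits. For every fixed $\varepsilon>0$, a $(1+\varepsilon)$-approximate maximum weight matching can be found with high probability using $O_\varepsilon(\log\log n)$ passes and $O_\varepsilon(n\cdot\mathrm{polylog}\,n)$ bits.*

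### 4.1 A Random Greedy Algorithm for Matching

Add isolated vertices so that $n=2^\ell\ge4$, and identify the vertex set $V$ with $\{0,1\}^\ell$. For each $u\ne0$, the pairs $\{v,w\}$ with $v\oplus w=u$ form a perfect matching of $V$.

> **Algorithm 1.** Draw pivots $u_1,\dots,u_n\in V$ independently and uniformly. Start with $C=M=\emptyset$.
>
> For $t=1,\dots,n$, let $C_t$ be the current set $C$, and let $G_t$ be $G$ without the edges touching $C_t$. Then:
>
> 1. Add to $M$ every edge $\{v,w\}$ of $G_t$ with $v\oplus w=u_t$ whose endpoints are both unmatched.
> 2. Add to $C$ all neighbors of $u_t$ in $G_t$.

The edges added in one step are disjoint, so $M$ is a matching. Let $m_t$ be the number of edges of $G_t$, and let $d_t(v)$ be the degree of $v$ in $G_t$.

**Lemma 4.1.** *Algorithm 1 satisfies:*

1. *$\mathbb E|M|\ge\mu(G)/7$;*
2. *$\sum_t\mathbb E\,m_t\le n^2/2$, and hence $\mathbb E\,m_t\le n^2/(2t)$ for every $t$.*

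*Proof.* Condition on $u_1,\dots,u_{t-1}$. Let $S$ be the set of vertices matched so far, and let $f$ be the number of edges of $G_t$ that avoid $S$. In step $t$, a vertex $v$ enters $C$ with probability $d_t(v)/n$, and each of the $f$ edges enters $M$ with probability $1/n$. Therefore

$$
\begin{aligned}
\mathbb E[\text{vertices entering } C]&=2m_t/n,\\
\mathbb E[\text{edges entering } M]&=f/n,\\
\mathbb E[\text{vertices of } S \text{ entering } C]&=\textstyle\sum_{v\in S}d_t(v)/n .
\end{aligned}
$$

Since $m_t\le f+\sum_{v\in S}d_t(v)$, the first quantity is at most twice the sum of the other two. Now remove the conditioning and sum over $t$. Each of the $2|M|$ matched vertices enters $C$ at most once, so

$$
\mathbb E|C|\le 2\,\mathbb E|M|+2\cdot 2\,\mathbb E|M|=6\,\mathbb E|M|.
$$

If an endpoint of an edge is ever drawn as a pivot, that edge ends up with an endpoint in $C$. This happens with probability $1-(1-2/n)^n\ge1-e^{-2}>6/7$. Applying this to the edges of a maximum matching gives $\mathbb E|C|\ge\frac67\mu(G)$, which proves part 1.

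For part 2, the first identity gives $\sum_t 2\,\mathbb E\,m_t/n=\mathbb E|C|\le n$. The bound for a single $t$ follows because $m_t$ is non-increasing. ∎

### 4.2 The Dynamic Streaming Implementation

Call step $t$ **active** if $u_t\notin C_t$. Then $C_t$ is the set of neighbors in $G$ of the pivots of the active steps before $t$. Once those steps are known, one pass finds $C_t$: for each vertex, count its edges to those pivots.

Let $\bar t$ be the largest power of two not exceeding $t$. Below, "store" refers to Proposition 3.1.

> **Algorithm 2.** Draw $u_1,\dots,u_n$ and keep them in memory.
>
> 1. Set $t=1$. While $t\le n$, process the next batch of $b=\lceil\sqrt{nt}\rceil$ steps, or all remaining steps if fewer are left. Let $U$ be the set of their pivots.
>    - In one pass, compute $C_t$.
>    - In one pass, store the induced subgraph $G_t[U]$.
>    - Determine which steps of the batch are active, and set $t\leftarrow t+b$.
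> 2. In one pass, compute $C_1,C_2,C_4,\dots,C_n$.
> 3. In one pass, store
> $$F=\bigcup_{t=1}^n\big\{\{v,w\}\in E(G_{\bar t}) : v\oplus w=u_t\big\}.$$
> Output a maximum matching of $F$.

Line 1 has the information it needs. A step of the batch is active exactly when its pivot is outside $C_t$ and is not adjacent to the pivot of an earlier active step of the batch. All edges relevant to this test lie in $G_t[U]$.

**Lemma 4.2.** *Let $L=\lceil\log\log n\rceil+1$. With unlimited storage, Algorithm 2 makes at most $2L+2$ passes and stores at most $3nL$ edges in expectation. The set $F$ contains the matching $M$ that Algorithm 1 builds from the same pivots.*

*Proof.* Each batch replaces $t$ by at least $\sqrt{nt}$, so $t\ge n^{1-2^{-j}}$ after $j$ batches. After $L-1$ batches we have $t\ge n/2$, and one more batch finishes. This bounds the number of passes.

The pivots of a batch are independent of $G_t$. A given edge has both endpoints in $U$ with probability at most $(b/n)^2\le4t/n$. By Lemma 4.1, a batch therefore stores at most $(4t/n)\cdot n^2/(2t)=2n$ edges in expectation.

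Similarly, $u_t$ is independent of $G_{\bar t}$. Since $\bar t\ge\lceil t/2\rceil$,

$$
\mathbb E|F|\le\sum_t\frac{\mathbb E\,m_{\bar t}}{n}\le\frac2n\sum_t\mathbb E\,m_t\le n .
$$

The total is at most $2nL+n\le 3nL$. Finally, $G_t\subseteq G_{\bar t}$, so $M\subseteq F$. ∎

*Proof of Theorem 1.* Run Algorithm 2 with capacity $Q=300nL$ in Proposition 3.1, and output the empty matching on overflow. By Markov's inequality, overflow has probability at most $1/100$.

We always have $|M|\le\mu(G)$, and $\mathbb E|M|\ge\mu(G)/7$. Hence $|M|\ge\mu(G)/8$ with probability at least $1/49$. One run thus outputs an $8$-approximate matching with probability at least $1/49-1/100>1/100$, and its output is always a matching of $G$.

One run uses $O(n\log^2n)$ bits, dominated by the counters in line 2. Perform $O(\log n)$ independent runs in parallel and return the largest matching. The statement about weighted graphs follows from Proposition 3.2. ∎

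## 5 The Lower Bound

Fix constants $\beta\ge1$ and $\gamma\in(0,1]$. Call an algorithm **good** if, on every dynamic stream defining a bipartite graph, it outputs a $\beta$-approximate matching with probability at least $\gamma$.

**Theorem 2.** *For all large $N$ and all $1\le p\le\frac14\log\log N$, every good $p$-pass algorithm for $N$-vertex graphs uses*

$$
\Omega\!\left(\frac{N^{1+1/(2^{2p-1}-1)}}{16^p\,p^7}\right)
$$

*bits. In particular, a good semi-streaming algorithm needs $\Omega(\log\log N)$ passes.*

The theorem follows from a bound for convenient graph sizes.

**Lemma 5.1.** *Let $p,q\ge1$ be integers, and put*

$$
r=2p,\qquad D=2^{r-1}-1,\qquad \tau=\lceil(4r+2)\beta/\gamma\rceil,\qquad n=q^D\tau^{D+1}.
$$

*Every good $p$-pass algorithm for graphs with $n$ vertices on each side uses at least $nq/(4^r r\tau^4)$ bits.*

*Proof of Theorem 2.* Take the largest $q$ for which $2n\le N$, and pad the graph with isolated vertices. We have $D\le\sqrt{\log N}$ and $\tau=O(p)$. So for large $N$,

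$$
q+1\ge \frac{N^{1/D}}{2\tau^2}\ge\frac{2^{\sqrt{\log N}}}{2\tau^2}\ge D+1 .
$$

Increasing $q$ by one multiplies $n$ by $(1+1/q)^D\le e$, so $n\ge N/6$. Also $q=\Omega(N^{1/D}/p^2)$. Lemma 5.1 now gives the stated bound. That bound is at least $N\cdot2^{\sqrt{\log N}}/\mathrm{polylog}\,N$, which exceeds semi-streaming space. ∎

The rest of this section proves Lemma 5.1.

### 5.1 The Hard Instances

Set $n_0=1$ and $b_1=\tau$. For $1\le h\le r$, define

$$
b_h=q\,n_{h-1}\ \ (h\ge2),\qquad n_h=b_h\,n_{h-1},\qquad a_h=b_h/\tau,\qquad k_h=b_h-a_h .
$$

These are all positive integers. Since $qn_1=q\tau$ and $qn_h=(qn_{h-1})^2$ for $h\geq 2$, we have $n_r=n$.

A **level-$h$ instance** $I$ is a random object that determines two sets $A(I),B(I)\subseteq[n_h]\times[n_h]$. At level 0, both sets are empty. For $h\ge1$, view $[n_h]\times[n_h]$ as a $b_h\times b_h$ grid of **cells**, each a copy of $[n_{h-1}]\times[n_{h-1}]$. The instance $I$ consists of the following independent parts:

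- a uniformly random set $M$ of $k_h$ cells, no two in the same row or column;
- a level-$(h-1)$ instance $J_d$ for every cell $d$.

The cells of $M$ are **special**. Any other cell whose row and column are both used by $M$ is **erased**. All remaining cells are **outer**. An outer cell is a **corner** cell if neither its row nor its column is used, so there are $a_h^2$ corner cells.

The two sets are defined cell by cell:

| cell $d$ | $A(I)$ inside $d$ | $B(I)$ inside $d$ |
|---|---|---|
| special | $B(J_d)$ | $A(J_d)$ |
| erased | $B(J_d)$ | complement of $B(J_d)$ |
| outer | $B(J_d)$ | $\emptyset$ |

Note that **$A(I)$ does not depend on $M$**.

By induction, $A(I)$ and $B(I)$ are disjoint. So the following is a valid dynamic stream: insert all pairs of $[n_h]\times[n_h]$, delete $A(I)$, then delete $B(I)$. Let $G(I)$ be the resulting bipartite graph. It equals $G(J_d)$ inside each special cell $d$, and it has no edges inside erased cells.

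Define the **planted matching** $P(I)$ to be the single edge at level 0, and the union of $P(J_d)$ over the special cells $d$ at higher levels.

**Claim 5.2.** *At level $r$ we have $|P(I)|\ge n/2$. Every $\beta$-approximate matching of $G(I)$ contains at least a $1/\beta-4r/\tau$ fraction of $P(I)$.*

*Proof.* We have $|P(I)|=(1-1/\tau)^rn\ge(1-r/\tau)n\ge n/2$.

An edge of $G(I)$ with both endpoints covered by $P(I)$ lies in a used row and a used column of the grid, and hence in a special cell. By induction on the level, it belongs to $P(I)$. So every other edge touches one of the at most $2rn/\tau$ uncovered vertices.

A $\beta$-approximate matching has at least $|P(I)|/\beta$ edges. At most $2rn/\tau\le(4r/\tau)|P(I)|$ of them lie outside $P(I)$. ∎

### 5.2 Games and Their Unfolding

A **level-$h$ game with $K$ copies** is a two-player protocol run on independent level-$h$ instances $I_1,\dots,I_K$. The *first player* holds all the sets $A(I_u)$, and the *second player* holds all the sets $B(I_u)$. The players have public randomness $R$ and private randomness, independent of each other and of the instances. For $h\ge1$, write $I_u=(M_u,(J_{u,d})_d)$.

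We use the usual rectangle property of protocols.

**Fact 5.3.** *Given $R$, all the instances, and the transcript $T$ so far, the law of a next message by the first player depends only on $R$, $T$ and $A(I_1),\dots,A(I_K)$.*

Indeed, given $R$ and the instances, the event that $T$ takes a particular value is the intersection of two conditions, one on each player's private randomness. The condition on the first player's randomness involves only $R$, that value, and the first player's input.

**Unfolding.** Every level-$h$ game with $K$ copies can also be viewed as a level-$(h-1)$ game with $Kk_h$ copies:

- The sub-instances in special cells are the new copies.
- All the sets $M_u$, and the sub-instances in erased cells, join the public randomness.
- The sub-instances in outer cells join the private randomness of the old first player.

Listed in a fixed order, these three groups are independent. By the table, the old first player can rebuild each $A(I_u)$ from this randomness and the $B$-sets of the new copies. The old second player can rebuild each $B(I_u)$ from the public randomness and the $A$-sets of the new copies. Thus **unfolding exchanges the first and second players and leaves the transcript unchanged**.

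**Definition 5.4.** Let $v\in[K]$ be uniform and independent of everything else, and let $I_{-v}$ list the copies other than $I_v$. A transcript $T$ is **$\delta$-blind** in the game if $I_v$ is $\delta$-hidden from $(v,R,I_{-v},T)$.

### 5.3 The Swapping Argument

Fix a level-$h$ game with $K$ copies, where $h\ge1$. Suppose $T$ is $\delta$-blind, and let $T'$ consist of $T$ followed by one message from the first player. Put

$$
Y=\big(v,\;R,\;I_{-v},\;(J_{v,d})_d,\;T'\big).
$$

**Claim 5.5.** *$M_v$ is $\delta$-hidden from $Y$.*

*Proof.* Let $Z=(v,R,I_{-v},T)$. The set $A(I_v)$ is a function of $(J_{v,d})_d$. So by Fact 5.3, $Y$ is generated from $Z$ and $(J_{v,d})_d$ by a randomized map that does not look at $M_v$. Extend this map arbitrarily to arguments of probability zero.

By assumption, $(I_v,Z)$ is $\delta$-close to an independent pair $(I_v,\widetilde Z)$. In that pair, $M_v$ is independent of $\big(\widetilde Z,(J_{v,d})_d\big)$, and hence of the output of the map. ∎

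**Lemma 5.6** (swapping lemma). *If $T'$ has $s$ bits, then $T'$ is $(2\delta+\eta)$-blind in the unfolded game, where $\eta=\sqrt{s/(Ka_h^2)}$.*

*Proof.* Independently choose a uniform special cell $c$ and a uniform corner cell $c'$ of copy $v$. Let

$$
M'=(M_v\setminus\{c\})\cup\{c'\}.
$$

For a valid set of special cells $M$ and a cell $e\in M$, define $\mathrm{view}(Y,M,e)$ to consist of:

- $v$, $e$, $R$, $T'$, the set $M$, and the sets $M_u$ for $u\ne v$;
- the sub-instances in the special and erased cells of every copy $u\ne v$;
- the sub-instances $J_{v,d}$ for all cells $d\ne e$ whose row and column are both used by $M$.

The pair $(v,c)$ selects a uniform copy of the unfolded game. The variable $\mathrm{view}(Y,M_v,c)$ determines the index of that copy, the new public randomness, all other new copies, and $T'$. So it suffices to show that $J_{v,c}$ is $(2\delta+\eta)$-hidden from $\mathrm{view}(Y,M_v,c)$.

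*Step 1: a corner cell is hidden.* Let $W$ consist of $R$, all the sets $M_u$, and the sub-instances in all non-corner cells of all copies. Given $W$, the $Ka_h^2$ corner sub-instances are independent level-$(h-1)$ instances. Also given $W$, the triple $(v,c,c')$ is independent of these sub-instances and $T'$, and $(v,c')$ selects one of them uniformly. By Fact 3.4,

$$
I\big(J_{v,c'}\,;\,v,c,c',W,T'\big)=I\big(J_{v,c'}\,;\,T'\mid v,c,c',W\big)\le\frac{s}{Ka_h^2}=\eta^2 .
$$

Consider a cell $d\ne c'$ whose row and column are both used by $M'$. Its row or its column is also used by $M_v$, so it is not a corner cell of $M_v$. Hence $\mathrm{view}(Y,M',c')$ is a function of $(v,c,c',W,T')$. By Fact 3.5,

$$
J_{v,c'}\ \text{ is }\eta\text{-hidden from }\ \mathrm{view}(Y,M',c'). \tag{1}
$$

*Step 2: the swap is hard to detect.* Given $M_v\setminus\{c\}$, the ordered pair $(c,c')$ is uniform among pairs of cells that lie in unused rows and columns and share neither a row nor a column. By symmetry, $(M_v,c)$ and $(M',c')$ have the same law.

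Both pairs are generated from $M_v$ and fresh randomness. So if $Y$ were independent of $M_v$, the triples $(Y,M_v,c)$ and $(Y,M',c')$ would have the same law. By Claim 5.5, each actual triple is $\delta$-close to that common law. Therefore

$$
(Y,M_v,c)\ \text{ and }\ (Y,M',c')\ \text{ are }2\delta\text{-close}. \tag{2}
$$

Apply the map $(Y,M,e)\mapsto\big(J_{v,e},\mathrm{view}(Y,M,e)\big)$ to both triples in (2). The variables $J_{v,c}$ and $J_{v,c'}$ have the same law, so (1) and the triangle inequality finish the proof. ∎

### 5.4 Proof of Lemma 5.1

Take a good $p$-pass algorithm with $S$ bits of memory, and run it on the stream of a level-$r$ instance $I$. By averaging, fix its random bits so that it succeeds with probability at least $\gamma$ over $I$. If its output is not a matching of $[n]\times[n]$, replace the output by the empty set.

Alice holds $A(I)$ and simulates the insertions and her deletions. Bob holds $B(I)$ and simulates his deletions. By exchanging memory states, they simulate the algorithm with $2p-1=r-1$ alternating messages of $S$ bits each. Alice speaks first, and Bob computes the output. This is a level-$r$ game with one copy, in which the empty transcript is $0$-blind.

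Unfold the game once after each message. The next speaker is then always the first player of the current game. At level $h$, the number of copies is

$$
K_h=\prod_{j>h}k_j\ge(1-1/\tau)^r\,\frac{n}{n_h}\ge\frac{n}{2n_h}.
$$

For $h\ge2$ we have $b_h^2/n_h=q$, so $K_ha_h^2\ge nq/(2\tau^2)$. The transcript has at most $rS$ bits. Each application of Lemma 5.6, at levels $r,r-1,\dots,2$, therefore turns $\delta$ into at most $2\delta+\sqrt{2\tau^2rS/(nq)}$. The full transcript is thus $\delta$-blind in the level-1 game, where

$$
\delta=2^{r-1}\sqrt{\frac{2\tau^2rS}{nq}} . \tag{3}
$$

Bob is the first player of the level-1 game. Treat his output as one more message and apply Claim 5.5, which has no restriction on message length.

Each level-1 copy occupies a $\tau\times\tau$ block of $[n]\times[n]$, at a position determined by the public randomness. The planted edges are exactly the special cells of these copies. So a uniform planted edge is a uniform $c\in M_v$, for a uniform copy $v$.

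The variable $Y$ determines the output edges inside block $v$, and there are at most $\tau$ of them. If $M_v$ were independent of $Y$, then $c$ would be uniform over the $\tau^2$ pairs of the block, independently of $Y$. Hence

$$
\Pr[\text{a uniform planted edge is output}]\le 1/\tau+\delta .
$$

By Claim 5.2 and the choice of $\tau$, the same probability is at least

$$
\gamma\left(\frac1\beta-\frac{4r}{\tau}\right)\ge\frac\gamma\beta-\frac{4r}{\tau}\ge\frac2\tau .
$$

So $\delta\ge1/\tau$, and (3) gives $S\ge nq/(4^r r\tau^4)$. ∎
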